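\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PG}{\mathcal P\Gamma}
\newcommand{\Cm}[1]{\mathcal C(#1)_{\#}}
\newcommand{\Cpm}[1]{\mathbb P\mathcal C(#1)_{\#}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mx}{Mx}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Graph-Associahedra of Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connected graph, we give the graph-associahedron a smooth Riemannian metric with nonpositive curvature operator, whose facets are totally geodesic, meet at right angles, and split as Riemannian products. It follows that the minimal blow-up of the Coxeter complex of every simplicial Coxeter group has a smooth invariant metric of nonpositive curvature, in which the tiling of Carr and Devadoss is a tiling by right-angled convex pieces. Such metrics also exist on the minimal blow-ups of all cocompact Euclidean and hyperbolic reflection arrangements.
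\end{abstract}

\maketitle

\section{Introduction}

Carr and Devadoss \cite{cd} attach to a graph $\Gamma$ a simple polytope, the \emph{graph-associahedron} $\PG$. They prove that it tiles the minimal blow-up $\Cm{W}$ of the Coxeter complex of any simplicial Coxeter group $W$ with Coxeter graph $\Gamma$, extending Kapranov's tiling of the real moduli space of curves \cite{kap}. These statements are combinatorial. On the geometric side, Davis, Januszkiewicz and Scott \cite{djs,djs2} showed that the cubical structure dual to the tiling is locally CAT(0). That metric is singular. Whether a nonpositively curved polyhedral metric on a manifold can be replaced by a Riemannian one is Question B of Davis, Okun and Zheng \cite{doz}. In general it cannot \cite{dj}, even for $4$-manifolds built from right-angled Coxeter groups \cite{djl}. The closest positive result we know is that of Abresch and Schroeder \cite{as}, on blow-ups of hyperbolic manifolds along centers of codimension two. This paper gives a positive answer for every $\Cm{W}$, where the centers are nested and of all codimensions, and makes the tiling itself geometric.

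Section~\ref{s:curve} constructs a right-angled metric with nonpositive curvature operator on $\PG$, for every connected graph $\Gamma$ (Theorem~\ref{t:poly}). Starting from a Euclidean simplex, we decrease the dihedral angles in finitely many steps, each time passing to a convex spacelike graph in a pseudo-Riemannian product. A tube is truncated at the step where its Gram matrix stops being positive definite, somewhat as a cusp is closed in \cite{sch}. The main difficulty is symmetry. Tiles are glued by automorphisms of subgraphs that do not extend to $\Gamma$, so the metric must be built without ordering the nodes.

Section~\ref{s:glue} assembles the tiles into a smooth invariant metric on $\Cm{W}$, for all simplicial $W$ (Theorem~\ref{t:tile}). Section~\ref{s:geom} shows that the blown-up cells are Riemannian products (Theorem~\ref{t:prod}), so that negative curvature is impossible for finite $W$ of rank at least four. It ends by removing the simplicial hypothesis for Euclidean and hyperbolic reflection groups (Theorem~\ref{t:hyp}).

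\section{Curving Graph-Associahedra}\label{s:curve}

\subsection{}
Let $Q$ be a simple polytope, regarded as a smooth manifold with corners, with facets $F_v$ for $v\in V$. Let $X_v\ge0$ be a defining function of $F_v$. Let $A$ be a symmetric $V\times V$ matrix with nonnegative entries and zero diagonal, and let $\Gamma$ be the graph whose edges are the pairs with $A_{uv}>0$. The main example is the \emph{simplex of a connected graph} $\Gamma$ with at least two nodes: here $Q$ is the simplex with homogeneous coordinates $X_v$, and $A$ is the adjacency matrix.

\begin{defn}
A \emph{tube} is a nonempty connected set $t\subset V$ whose face $F_t=\bigcap_{v\in t}F_v$ is nonempty. Two tubes are \emph{separated} if they are disjoint and no edge joins them, and \emph{compatible} if they are nested or separated. We write $A_t$ for the principal submatrix on $t$, and $\Aut(t)$ for the group of permutations of $t$ preserving $A_t$. A node $v$ is identified with the tube $\{v\}$.
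\end{defn}

The smooth form of truncation is the \emph{radial blow-up}, which replaces a face by its inward normal directions. Let $Q_\#$ be the result of radially blowing up all $F_t$ with $|t|\ge2$, each tube before its subtubes. The order is otherwise immaterial; see \cite{gai} and \cite[Lemma 4.9]{cd}. The facets of $Q_\#$ are indexed by the tubes, and we keep the names $F_T$. An interior point of $F_T$ consists of a normal direction, recorded by the ratios $[X_v]_{v\in T}$, and a point of the original face. This gives a splitting
\[F_T=I_T\times O_T,\]
and $\Aut(T)$ acts on $I_T$ by permuting the ratios. For the simplex of a graph, $Q_\#$ is the graph-associahedron $\PG$, and the factors are those of the induced subgraph $\Gamma_T$ and of the reconnected complement $\Gamma_T^*$ \cite[Theorems 2.6 and 2.9]{cd}.

\begin{defn}
A smooth Riemannian metric on $Q_\#$ is \emph{admissible} if
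\begin{enumerate}
\item its curvature operator is nonpositive;
\item near a point lying on exactly $k$ facets, it is the product of a Euclidean $[0,\epsilon)^k$ with the metric of the face;
\item each facet $F_T=I_T\times O_T$ is a Riemannian product, on which $\Aut(T)$ acts by isometries.
\end{enumerate}
\end{defn}

\noindent In particular the sectional curvature is nonpositive, the faces are totally geodesic, and the facets meet at right angles.

\begin{thm}\label{t:poly}
For every connected graph $\Gamma$, the graph-associahedron $\PG$ has an admissible metric that is invariant under the automorphisms of $\Gamma$.
\end{thm}

\begin{rem}
Some hypothesis on $\Gamma$ is needed. Three isolated nodes give a triangle, which has no admissible metric by Gauss--Bonnet.
\end{rem}

\subsection{}
The proof interpolates between $Q$ and $Q_\#$. Let $\lambda(s)$ be the largest eigenvalue of $A_s$. By Perron--Frobenius, each tube $t$ has a positive unit eigenvector $n^t$, and $\lambda(s)<\lambda(t)$ for $s\subsetneq t$. Fix $\kappa>0$ different from $\lambda(t)$ for all tubes $t$. Call $t$ \emph{cut} if $\lambda(t)>\kappa$, and let $Q_\kappa$ be the blow-up of $Q$ along the cut tubes only.

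The facets of $Q_\kappa$ are indexed by the nodes and the cut tubes. The facet of a cut tube splits as above, and meets only facets of tubes compatible with it. The facets of the nodes of a connected set $r$ have a common point exactly when $r$ is an uncut tube.

Put $B=\kappa I-A$. For an uncut tube $s$, the matrix $B_s$ is positive definite and $B_s^{-1}=\sum_k\kappa^{-k-1}A_s^k$. We extend such matrices by zeros. For uncut tubes $s\subsetneq t$, the series shows that
\begin{equation}\label{e:mono}
0\le (B_s^{-1})_{uv}<(B_t^{-1})_{uv}\qquad (u,v\in t).
\end{equation}

\begin{defn}
A metric $g$ on $Q_\kappa$ is a \emph{$\kappa$-metric} if the facets $F_i$ have defining functions $y_i$ such that the following hold on the collars $U_i=\{y_i<\epsilon\}$, for some $\epsilon>0$.
\begin{enumerate}
\item[(a)] The curvature operator of $g$ is nonpositive on $Q_\kappa$.
\item[(b)] The gradient $Y_i$ of $y_i$ is parallel on $U_i$. On $U_i\cap U_j$, the product $\ip{Y_i}{Y_j}$ equals $B_{ij}$ if $i$ and $j$ are both nodes, and $\delta_{ij}$ otherwise.
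\item[(c)] For each uncut tube $t$, the limit of $X_v/y_v$ at an interior point of the face $F_t$ is the same for all $v\in t$.
\item[(d)] For each cut tube $T$, the facet $I_T\times O_T$ is a Riemannian product, on which $\Aut(T)$ acts by isometries.
\end{enumerate}
\end{defn}

\noindent Since $\ip{Y_i}{Y_j}\le0$ for $i\neq j$, flowing along $-Y_i$ shows that $y_i$ equals $|Y_i|$ times the distance to $F_i$ on $U_i$. Thus the metric determines these functions on the collars.

\begin{prop}\label{p:step}
Suppose $Q_\kappa$ has a $\kappa$-metric. Let $\lambda$ be the largest value of $\lambda(t)$ on uncut tubes, and suppose $\lambda>0$. Then $Q_{\kappa'}$ has a $\kappa'$-metric for every $\kappa'<\lambda$ close enough to $\lambda$. Any symmetry of $(Q,X,A)$ preserving the first metric preserves the second.
\end{prop}

\begin{cor}\label{c:end}
If $Q$ has a $\kappa$-metric for a value of $\kappa$ at which no tube is cut, then $Q_\#$ has an admissible metric with the same symmetries.
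\end{cor}

\begin{proof}
After finitely many applications of the proposition, every tube with at least two nodes is cut. Facets of adjacent nodes are then disjoint, so the parallel fields $Y_i$ are orthogonal wherever their collars meet. Their flows give the required local products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Take $\kappa=\lambda(V)$, which exceeds $\lambda(t)$ for every tube. Then $B$ is positive semidefinite, with kernel spanned by a positive vector $n$. So the simplex $\{X\ge0,\ \sum n_vX_v=1\}$ has a Euclidean metric with $\ip{dX_u}{dX_v}=B_{uv}$. It is an $\Aut(\Gamma)$-invariant $\kappa$-metric, with $y_v=X_v$. Apply Corollary~\ref{c:end}.
\end{proof}

\begin{exmp}
For the path with three nodes we have $\kappa=\sqrt2$, and the simplex is the triangle with angles $\pi/4,\pi/4,\pi/2$. Both edges of the path have $\lambda=1$. One step cuts the two acute corners at once, leaving a right-angled pentagon of total curvature $-\pi/2$.
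\end{exmp}

\subsection{}
The rest of this section proves Proposition~\ref{p:step}. Call an uncut tube $t$ \emph{critical} if $\lambda(t)=\lambda$, and \emph{small} otherwise. Choose $\kappa'<\lambda$ larger than $\lambda(s)$ for all small $s$, and put
\[c=\kappa-\kappa',\qquad \tau=(\lambda-\kappa')/c,\qquad\text{so that}\qquad c(1-\tau)=\kappa-\lambda .\]
Note that $\tau\to0$ as $\kappa'\to\lambda$. After $\kappa'$, we choose constants
\[1\ll R\ll C_1\ll C_2\ll\dots\ll C_{|V|}=C\ll L_0\ll L\]
in this order. The letter $K$ stands for positive constants that depend only on $A,\kappa,\kappa'$.

Multiply all lengths, and all $y_i$, by a large number. Then subtract $L_0$ from $y_v$ for each node $v$. Now $Q_\kappa=\{y_v\ge-L_0,\ y_T\ge0\}$. We may assume that (b) holds on $U_i=\{y_i<L\}$, and that a family of collars has a common point only if the facets do. In particular,
\begin{equation}\label{e:uncut}
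\text{if $r$ is connected and $y_j<L$ for all $j\in r$ at some point, then $r$ is an uncut tube.}
\end{equation}

We use the regularized maximum \cite[I.5.18]{dem}. Set $\Mx(a_1,\dots,a_k)=\mathbb E\max_i(a_i+\xi_i)$, where the $\xi_i$ are independent, with the same smooth even density supported in $[-\frac12,\frac12]$. This function is smooth, convex and symmetric, and its gradient is a probability vector. It lies between $\max a_i$ and $\max a_i+\frac12$. Near any point, arguments smaller than $\max a_i-1$ may be omitted.

For an uncut tube $r$, with $n=n^r$ and $y_r=(y_j)_{j\in r}$, define
\[\eta^r=B_r^{-1}y_r,\qquad m_r=\max_{j\in r}\ \eta^r_j/n_j,\qquad M_r=\Mx_{j\in r}\,(\eta_j^r/n_j).\]
A node $j\in r$ is \emph{leading} if $\eta^r_j/n_j\ge m_r-1$. Let $\tau_r=\tau$ if $r$ is critical, and $\tau_r=0$ if $r$ is small. For $u\in r$ put
\[f^r_u=C_{|r|}-\eta^r_u+\tau_r\,n_uM_r .\]
Also put $f_u^\emptyset=0$ for every node $u$. Finally let
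\[\varphi_u=\Mx_s\,(f_u^s)\ \ge0,\qquad g'=g-c\sum_{u\in V}d\varphi_u^2,\]
where $s$ runs over $\emptyset$ and the uncut tubes containing $u$. At a given point, $s$ is \emph{active for $u$} if $f^s_u$ is within $1$ of the largest argument. A tube is \emph{active} if it is active for one of its nodes.

\begin{lem}\label{l:active}
The constants can be chosen so that the following hold at every point.
\begin{enumerate}
\item If $s$ is an active tube, or $s$ is critical and $M_s\le R+1$, then $y_j<L$ for all $j\in s$.
\item Active tubes are pairwise compatible. If $y_v\le1$, they are compatible with $v$, and $\emptyset$ is not active for $v$.
\item If $t$ is critical, no leading node of $t$ lies in an active proper subtube of $t$. If also $M_t\ge R-1$, then $y_j>1$ for every leading node $j$ of $t$.
\item If $t$ is critical and $M_t\le R+1$, then only $t$ is active for the nodes of $t$, and all other active tubes are separated from $t$.
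\end{enumerate}
\end{lem}

\begin{proof}
Let $s\subsetneq r$ be uncut tubes, $u\in s$ and $n=n^r$. The rows of $B_r\eta^r=y_r$ indexed by $s$ give
\begin{equation}\label{e:eta}
\eta^r_u=\eta^s_u+\sum_{j\in r\setminus s}\theta^s_{uj}\,\eta^r_j,\qquad \theta^s_{uj}=\sum_{i\in s}(B_s^{-1})_{ui}A_{ij}\ge0 .
\end{equation}
Here $\theta^s_{uj}>0$ exactly when $j$ is adjacent to $s$. The same computation for $B_rn=(\kappa-\lambda(r))n$ shows that $\vartheta=\sum_{j\in r\setminus s}\theta^s_{uj}n_j/n_u$ lies strictly between $0$ and $1$. Fix $\theta>0$, depending only on $A$ and $\kappa$, so that in all cases $\theta\le\vartheta\le1-\theta$, and $\theta^s_{uj}n_j\ge\theta n_u$ whenever $\theta_{uj}^s\ne0$. We require $\tau\le\theta/2$.

For $s=\emptyset$ and $u\in r$, put $C_0=0$, $\theta^\emptyset_{uj}=\delta_{uj}$ and $\vartheta=1$. Since proper subtubes of $r$ are small, in both cases
\begin{equation}\label{e:diff}
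f^r_u-f^s_u=C_{|r|}-C_{|s|}-\sum_{j\in r\setminus s}\theta^s_{uj}\eta^r_j+\tau_rn_uM_r .
\end{equation}
We draw three estimates from these identities.

(i) \emph{If $r$ is active, then $m_r\le KC_{|r|}$.} Let $r$ be active for $u$. We may assume $m_r>0$; let $j$ attain it. Let $s$ be the component of $u$ in $r\setminus j$, or $\emptyset$ if $u=j$. Only the term of $j$ survives in \eqref{e:diff}, so $-1\le C_{|r|}-\theta n_um_r+\tau n_u(m_r+\frac12)$.

(ii) \emph{If $s\subsetneq r$, possibly empty, is active for a node of $r$, then $m_r\ge C_{|r|}/2$.} Indeed, \eqref{e:diff} gives $1\ge C_{|r|}-C_{|s|}-(\vartheta-\tau_r)n_um_r$, and $0<(\vartheta-\tau_r)n_u\le1$.

(iii) \emph{If a tube $s\subsetneq r$ contains a leading node $j$ of $r$, then $m_r\le K(1+\max(m_s,0))$.} Indeed, \eqref{e:eta} gives $(m_r-1)n_j\le\eta^s_j+\vartheta n_jm_r$.

In the situation of (1) we have $\eta^s\le KC$, by (i) or by hypothesis. Also $\eta^s\ge-KL_0$, since $y\ge-L_0$. Thus $y_s=B_s\eta^s<L$ for large $L$.

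For (2), let $s$ be active, and let $s'$ be active or equal to a node $v$ with $y_v\le1$. In the latter case $m_{s'}\le1/\kappa$. Suppose they are not compatible. Then $r=s\cup s'$ is connected and strictly contains both, and it is an uncut tube by (1) and \eqref{e:uncut}. A leading node of $r$ lies in $s$ or $s'$, so (i) and (iii) give $m_r\le KC_{|r|-1}$. This contradicts (ii). Moreover, $f^{v}_v=C_1-y_v/\kappa>1$ when $y_v\le1$, so $\emptyset$ is not active for $v$.

The first claim of (3) follows from the same conflict between (i), (iii) and (ii). If a leading node $j$ has $y_j\le1$, then (iii) with $s=\{j\}$ gives $m_t\le K$. This proves the second claim for large $R$.

In (4), estimate (ii) excludes $\emptyset$ and the proper subtubes of $t$. Let $s\not\subset t$ be an active tube not separated from $t$. By (1) and \eqref{e:uncut}, $s\cup t$ is an uncut tube strictly containing $t$. This is impossible, as $t$ is critical.
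\end{proof}

\noindent By (1), the functions $\varphi_u$ and the sets $\{M_t\le R+1\}$ do not depend on the values of the $y_j$ outside the collars.

\subsection{}
The next two lemmas establish (a) and (b) for $g'$. Gradients and inner products refer to $g$ unless stated otherwise.

\begin{lem}\label{l:curv}
The form $g'$ is a Riemannian metric with nonpositive curvature operator.
\end{lem}

\begin{proof}
Fix a point. By Lemma~\ref{l:active}(1), the functions $\eta^s_j$ have zero Hessian there for every active $s$. Hence each active $f^s_u$ is convex, and $H_u=\Hess\varphi_u$ is positive semidefinite.

Let $G_{uv}=\ip{\nabla\varphi_u}{\nabla\varphi_v}$. We claim that $G$ has nonnegative entries and that $cG$ has spectral radius less than $1$.

The vector $-\nabla\varphi_u$ is a convex combination of $0$ and the vectors $P^s_u=-\nabla f^s_u$, for tubes $s$ active for $u$. If $s$ is small, then $P^s_u=\nabla\eta^s_u$. If $t$ is critical, then $dM_t=\sum q_j\,d\eta^t_j$, where $q\ge0$ is supported on the leading nodes and $q\cdot n=1$. So
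\[P^t_u=\sum_jZ_{uj}\nabla\eta_j^t,\qquad Z=I-\tau\,nq^{\mathsf T}.\]
By (b), $\ip{\nabla\eta^s_u}{Y_j}=\delta_{uj}$ for $j\in s$. For active tubes $s\subset r$ with $s$ small, it follows that
\[\ip{P^s_u}{P^r_v}=(B_s^{-1})_{uv}.\]
When $r$ is critical, this uses that $q$ vanishes on $s$, by Lemma~\ref{l:active}(3). For separated active tubes the product is zero.

Let $D_r$ be the Gram matrix of the $P^r_u$. It is $B_r^{-1}$ if $r$ is small, and $ZB_r^{-1}Z^{\mathsf T}$ if $r$ is critical. By \eqref{e:mono}, for $\tau$ small enough and all $q$, we have $D_r\ge B_s^{-1}\ge0$ entrywise for every proper subtube $s$. Active tubes are pairwise compatible. So $G$ is block diagonal over the maximal active tubes $r$, and each block lies entrywise between $0$ and $D_r$. It remains to show that $cD_r$ has norm less than $1$.

For small $r$ this norm is $c/(\kappa-\lambda(r))<1$. For critical $r$ we need $c|Z\xi|^2<\xi^{\mathsf T}B_r\xi$ for all $\xi\ne0$. The left side is convex in $q$, so we may assume that $q$ is supported on one node $j$. Write $\xi=\zeta+an$ with $\zeta_j=0$. Then $Z\xi=\zeta+(1-\tau)an$, and $c(1-\tau)=\kappa-\lambda$ gives
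\[\xi^{\mathsf T}B_r\xi-c|Z\xi|^2=\zeta^{\mathsf T}(\kappa'I-A)\zeta+\tau(\kappa-\lambda)a^2 .\]
This is positive, because the components of $r\setminus j$ are small. The claim follows.

Therefore $g'$ is positive definite, and $(I-cG)^{-1}=\sum_k(cG)^k$ has nonnegative entries. Now $g'$ is the metric induced on the graph of $\sqrt c\,\varphi$ in $Q_\kappa\times\R^V$, where $\R^V$ carries the negative of the Euclidean metric. The normal vectors $(\sqrt c\,\nabla\varphi_u,e_u)$ have Gram matrix $-(I-cG)$. The Gauss equation \cite[Chapter 4]{on} relates the curvature forms on bivectors by
\[\mathcal R'=\mathcal R-c\sum_{u,v}\big((I-cG)^{-1}\big)_{uv}\,H_u\wedge H_v .\]
Here $\wedge$ is the bilinear product for which $\alpha^2\wedge\beta^2=\frac12(\alpha\wedge\beta)^2$, for $1$-forms $\alpha,\beta$. Each $H_u$ is a sum of squares, so $H_u\wedge H_v\ge0$. Hence $\mathcal R'\le\mathcal R\le0$.
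\end{proof}

Let $\Omega$ be the set where $M_t>R-1$ for all critical $t$. The new defining functions will be
\[x_v=y_v+c\varphi_v,\qquad x_T=y_T,\qquad x_t=\sqrt{\tau(\kappa-\lambda)}\,(M_t-R),\]
for nodes $v$, cut tubes $T$ and critical tubes $t$. Put $N_t=\sum_{j\in t}n^t_jY_j$.

\begin{lem}\label{l:collar}
On $\Omega$, the following hold.
\begin{enumerate}
\item Where $y_v<1$, we have $Y_v\varphi_u=-\delta_{uv}$. On $U_T$, we have $Y_T\varphi_u=0$.
\item Where also $M_t<R+1$, these fields annihilate $M_t$.
\item The functions $x_i$ satisfy \emph{(b)} for $g'$ and $\kappa'$, wherever they are small.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $y_v<1$, and let $s$ be an active tube. By Lemma~\ref{l:active}(2), $s$ contains $v$ or is separated from it. In the first case $Y_v\eta^s_u=\delta_{uv}$, and if $s$ is critical then $Y_vM_s=0$, since $v$ is not leading. In the second case $Y_v$ annihilates $y_s$. As $\emptyset$ is not active for $v$, we get $Y_v\varphi_u=-\delta_{uv}$. The field $Y_T$ annihilates $y_s$ for every active $s$. This proves (1). It also proves (2), since $t$ is active where $M_t<R+1$.

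Where $M_t<R+1$, we have $N_t\eta^t=n$ and $N_tM_t=1$. By Lemma~\ref{l:active}(4), $\varphi_u=f^t_u$ for $u\in t$. So $N_t\varphi_u=-(1-\tau)n_u$ for $u\in t$, and $N_t\varphi_u=0$ otherwise.

Thus each of $Y_v,Y_T,N_t$ is $g$-parallel and has constant derivative on every $\varphi_u$. It is therefore a Killing field for $g'$. It is also a $g'$-gradient, since $g'(Y_v,\cdot)=dx_v$, $g'(Y_T,\cdot)=dx_T$, and
\[g'(N_t,\cdot)=(\kappa-\lambda)\,n\cdot d\eta^t+c(1-\tau)\,(-n\cdot d\eta^t+\tau\,dM_t)=\tau(\kappa-\lambda)\,dM_t .\]
A Killing gradient field is parallel. We have $g'(Y_u,Y_v)=Y_ux_v=B_{uv}-c\delta_{uv}$, and $x_T,x_t$ have unit gradients. The remaining products vanish by (1), (2) and the fact that distinct active critical tubes are separated. Finally, $x_v<1$ implies $y_v<1$, so all this applies where the $x_i$ are small.
\end{proof}

\subsection{}
We now identify the region cut out by the $x_i$. For $0\le a\le1$ put
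\[P_a=\{\,p\in Q_\kappa\ :\ y_v+ac\varphi_v\ge0\text{ for all nodes }v,\quad M_t\ge R\text{ for all critical }t\,\}.\]

\begin{lem}\label{l:bound}
On $P_a$ we have $\varphi_u\le KC$. Hence, for large $L_0$, the set $P_a$ misses the old facets $\{y_v=-L_0\}$.
\end{lem}

\begin{proof}
On $P_a$ we have $-y\le c\varphi$. If $u$ lies in no active tube, then $\varphi_u=0$. Otherwise let $r$ be the maximal active tube containing $u$.

If $r$ is small, put $r'=r$. If $r$ is critical, put $r'=r\setminus j$, where $j$ attains $m_r$. In that case $\eta^r_j\ge0$, and $M_r\le KC$ by estimate (i). By Lemma~\ref{l:active}(3), all active proper subtubes of $r$ lie in $r'$, so $\varphi_j\le KC$. Also \eqref{e:eta} gives $\eta^r\ge B_{r'}^{-1}y_{r'}$ on $r'$.

In both cases, bounding each active $f^s_u$ by means of \eqref{e:mono} gives
\[\varphi_{r'}\le KC\,\mathbf 1+cB_{r'}^{-1}\varphi_{r'}.\]
The matrix $cB_{r'}^{-1}$ is nonnegative and has norm less than $1$, so $\varphi_{r'}\le KC$.
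\end{proof}

\begin{lem}\label{l:diffeo}
The set $P_1$ is a manifold with corners, with defining functions $x_i$, and it is diffeomorphic to $Q_{\kappa'}$.
\end{lem}

\begin{proof}
We first describe a flow that moves the facets of the nodes. Let $x^a_v$ be one of the two families
\[y_v+(1-a)L_0\ \text{ on }Q_\kappa,\qquad\quad y_v+ac\varphi_v\ \text{ on }\Omega .\]
Suppose that $x^a_v<1$ for all $v$ in a set $s$. Then $y_v<1$ on $s$, so the components of $s$ are uncut tubes. For the second family they are small, by Lemma~\ref{l:active}(3). The matrix $E_s=(Y_ux^a_v)_{u,v\in s}$ equals $B_s$ or $B_s-acI$ respectively, so it is positive definite.

Take a smooth $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Define
\[\Xi=-\sum_{s\subset V}\ \prod_{v\in s}\chi(x^a_v)\prod_{v\notin s}\big(1-\chi(x^a_v)\big)\ \sum_{u\in s}\big(E_s^{-1}\,\partial_ax^a_s\big)_u\,Y_u .\]
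Then $\partial_a+\Xi$ annihilates $x^a_v$ where $x_v^a<\frac12$, and annihilates $y_T$ on $U_T$. For the second family it also annihilates $M_t$ where $M_t<R+1$, by Lemma~\ref{l:collar}. The defining functions that vanish at a point have independent differentials, because they pair with the fields $Y_v,Y_T,N_t$ in an invertible block triangular matrix.

By compactness and Lemma~\ref{l:bound}, the flows of $\Xi$ give diffeomorphisms
\[Q_\kappa\to Q'=\{y_v\ge0\text{ for all }v\},\qquad P_0\to P_1 .\]
Both preserve the defining functions near the facets.

It remains to compare $P_0=Q'\cap\bigcap_t\{M_t\ge R\}$ with the blow-up of $Q'$. Let $t$ be critical. On the set where $y_j<L$ for all $j\in t$, every node adjacent to $t$ has $y\ge L$, by \eqref{e:uncut}. So the flows of the commuting parallel fields $Y_j$, $j\in t$, identify this set isometrically with
\begin{equation}\label{e:box}
[-L_0,L)^t\times\{y_t=0\},
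\end{equation}
where the box is flat, with coordinates $y_t$.

The function $M_t$ depends only on $y_t$, has positive partial derivatives, and is less than $R$ at the origin. So each ray of the positive orthant crosses $\{M_t=R\}$ once, transversally. Choose a smooth nondecreasing $\rho$ with $\rho(R)=0$, $\rho'(R)>0$, and $\rho=1$ on $[R+1,\infty)$. The map $y_t\mapsto\rho(M_t)\,y_t$ lifts to a diffeomorphism from $Q'\cap\{M_t\ge R\}$ to the radial blow-up of $Q'$ along the face of $t$. It is the identity where $M_t\ge R+1$.

Where two of these maps are both nontrivial, the tubes are separated, so the maps act on different factors. Together they identify $P_0$ with the blow-up of $Q'\cong Q_\kappa$ along all critical faces, which is $Q_{\kappa'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:step}]
Transport $g'$ and the $x_i$ to $Q_{\kappa'}$ by the diffeomorphism just built. Lemmas~\ref{l:curv} and~\ref{l:collar} give (a) and (b).

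Let $s$ be a small tube. Near its face, the old defining function of $v\in s$ corresponds to $x_v\prod_{t\ni v}\rho(M_t)$. If $t\ni v$ is critical and $M_t\le R+1$ there, then $s\cup t$ is uncut by \eqref{e:uncut}, so $s\subset t$. The factor is thus the same for all $v\in s$, and (c) is inherited.

For (d), let $T$ be cut or critical. Consider the Riemannian product $E\times O$ given by $U_T=([0,L)\times I_T)\times O_T$ in the first case, and by \eqref{e:box} in the second. On this set, the nodes adjacent to $T$ have $y\ge L$. Where $y_j<L$, it is a function on $E$ if $j\in T$, and on $O$ otherwise. So every active tube lies in $T$ or is separated from $T$, each $\varphi_u$ is a function on one factor, and each matrix $E_s$ is block diagonal. Therefore $g'$, the sets $P_a$, the fields $\Xi$ and the radial maps all split along $E\times O$.

The group $\Aut(T)$ acts on $E$ by isometries that permute the $y_j$. Our constants depend only on the cardinalities of tubes, so it preserves all these data. For cut $T$ this proves (d). For critical $T$, it shows that the new facet is a Riemannian product, invariantly under $\Aut(T)$, whose first factor is the simplex of ratios $[y_v]_{v\in T}$. By (c) for $g$, these are the ratios $[X_v]_{v\in T}$, so the splitting is $I_T\times O_T$.

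Finally, no step distinguishes between nodes, so symmetries of $(Q,X,A,g)$ are preserved.
\end{proof}

\section{Riemannian Tilings of Coxeter Complexes}\label{s:glue}

\subsection{}
Following \cite{cd}, a Coxeter group $W$ is \emph{simplicial} if it is irreducible and every proper subset of its generators spans a finite group. We assume the rank is at least two. The Coxeter complex $\mathcal C(W)$ is a sphere, a Euclidean space or a hyperbolic space. Its minimal blow-up $\Cm W$ is the smooth manifold obtained by real blow-ups along the intersections of mirrors with irreducible stabilizer, in increasing order of dimension \cite{dp,djs}. The mirrors and exceptional divisors are hypersurfaces with normal crossings, which we call \emph{hyperplanes}. For finite $W$, the quotient by the antipodal map is $\Cpm W$.

\begin{thm}\label{t:tile}
Let $W$ be a simplicial Coxeter group with Coxeter graph $\Gamma$. The smooth manifold $\Cm W$ has a complete $W$-invariant Riemannian metric with nonpositive curvature operator. Its hyperplanes are totally geodesic and cross at right angles, and every tile is isometric to $\PG$ with the metric of Theorem~\ref{t:poly}. For finite $W$, the metric descends to $\Cpm W$.
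\end{thm}

\begin{exmp}
The metric on a tile does not depend on the labels of $\Gamma$. So the blow-ups of types $A_4$, $B_4$, $F_4$ and $H_4$ are tiled by one and the same right-angled $3$-dimensional associahedron. The first of them doubly covers $\overline{\mathcal M}_{0,6}(\R)$.
\end{exmp}

\subsection{}
Gluing tiles along their collars produces a smooth structure, which must be compared with the one given by the blow-ups. The next lemma is a version of the familiar uniqueness of gluing. We include a proof because of the corners and the group action.

\begin{lem}\label{l:smooth}
Let $M$ and $M'$ be smooth manifolds, each with a locally finite family of closed hypersurfaces with normal crossings. Let a discrete group act properly and cocompactly on both, preserving these families. Let $h:M\to M'$ be an equivariant homeomorphism that matches the hypersurfaces and is a diffeomorphism on each closed local orthant. Then there is an equivariant diffeomorphism $M\to M'$ taking each stratum to its image under $h$.
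\end{lem}

\begin{proof}
Let $\psi$ be a smooth odd increasing function, with $\psi'>0$ away from $0$, such that $\psi(x)=\exp(-e^{1/x})$ for small $x>0$ and $\psi(x)=x$ for $|x|\ge\delta$. In a chart $(x_1,\dots,x_k,z)$ where the hypersurfaces are $x_i=0$, introduce new coordinates $u_i=\psi^{-1}(x_i)$.

On a closed orthant, both $h$ and any transition between such charts have the form $x_i'=a_ix_i$, $z'=b$, up to signs and order. Here $a_i>0$ and $b$ are smooth. For small $u_i>0$,
\[u_i'=\frac{u_i}{1+u_i\log\big(1-e^{-1/u_i}\log a_i\big)} .\]
Thus $u'_i-u_i$ vanishes to infinite order along $u_i=0$. Since $\psi$ is flat at $0$, the functions $z'$ and $u_i'$ are constant in $u_j$ to infinite order along $u_j=0$, for $j\ne i$. So the formulas on adjacent orthants fit together smoothly. The new charts therefore define smooth structures $M^\flat$ and $M'^\flat$, and $h$ is a diffeomorphism between them.

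It suffices to find an equivariant diffeomorphism $M\to M^\flat$ preserving the strata. Let $x_H$ be the distance to the hypersurface $H$ in an invariant metric, with a locally chosen sign. For small $\delta$, a partition of unity gives an invariant family of vector fields $\partial_H$, with the same sign ambiguity, such that $\partial_Hx_{H'}=\delta_{HH'}$ wherever $|x_H|,|x_{H'}|<2\delta$. Define $\Phi(p)$ by following, from $p$ and for unit time, the field
\[\sum_H\big(\psi(x_H(p))-x_H(p)\big)\,\partial_H .\]
Then $\Phi$ is a smooth self-map of $M$ with $x_H\circ\Phi=\psi(x_H)$ near $H$, so it is smooth as a map to $M^\flat$. Its inverse follows the field with coefficients $\psi^{-1}(x_H(q))-x_H(q)$ from the point $q$. These coefficients are smooth on $M^\flat$, so the inverse is smooth too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tile}]
Use the simple roots $\alpha_v$ as homogeneous coordinates $X_v$ on the fundamental chamber. Cutting a real blow-up along its exceptional divisor gives the radial blow-up. So the tiles of $\Cm W$ are copies of $\PG$, indexed by $W$ \cite[Theorem 3.7]{cd}.

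For a tube $T$, the longest element $w_T$ of the subgroup $W_T$ fixes the face of $T$, and satisfies $w_T\alpha_v=-\alpha_{\sigma_T(v)}$ on $T$ for some $\sigma_T\in\Aut(T)$. The real blow-up identifies opposite normal directions. Hence $\Cm W$ is obtained from $W\times\PG$ by the identifications
\[(w,p)\sim(ww_T,\ \sigma_Tp),\qquad p\in F_T,\]
where $\sigma_T$ acts on the factor $I_T$; compare \cite[Section 3]{djs2}.

Give each tile the metric of Theorem~\ref{t:poly}. The gluing maps are isometries, by admissibility. At a point on exactly $k$ hyperplanes, $2^k$ orthants meet, each isometric to $[0,\epsilon)^k$ times the same piece of a face. Their collars agree on common facets, being determined by the metrics of those facets. So the union is isometric to $(-\epsilon,\epsilon)^k$ times that piece.

These charts make the glued space a smooth Riemannian manifold $N$, with nonpositive curvature operator and totally geodesic orthogonal hyperplanes. The group $W$ acts on $N$ cocompactly by isometries, so $N$ is complete. For finite $W$, the antipodal map is $(w,p)\mapsto(ww_V,\sigma_Vp)$, which is an isometry because $\sigma_V\in\Aut(\Gamma)$.

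Apply Lemma~\ref{l:smooth} to the identity map $\Cm W\to N$. Use the group $W$, or $W\times\{\pm1\}$ when $W$ is finite, and pull back the metric.
\end{proof}

\section{Geometry of the Blow-ups}\label{s:geom}

\subsection{}
Let $\alpha$ be an intersection of mirrors with irreducible stabilizer $W_\alpha$. By \cite[Theorem 4.2]{cd}, its blow-up in $\Cm W$ is the product of $\Cm\alpha$, the minimal blow-up of the arrangement induced on $\alpha$, with $\Cpm{W_\alpha}$. This decomposition is metric.

\begin{thm}\label{t:prod}
In the metric of Theorem~\ref{t:tile}, each component of the blow-up of $\alpha$ is totally geodesic. It is isometric to a Riemannian product of a component of $\Cm\alpha$ with $\Cpm{W_\alpha}$.
\end{thm}

\begin{proof}
We work in $N$. The blow-up of $\alpha$ is a hyperplane, so it is totally geodesic. The two factors record a point of $\alpha$ and a normal direction. Thus each of its cells $a\times b$ is a facet $O_T\times I_T$ of a tile, and carries a product metric.

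If $b$ and $b'$ share a facet $f$, the metrics of $a\times b$ and $a\times b'$ agree on $a\times f$. They therefore induce the same metric on $a$. By connectedness, the metric on $a$ does not depend on $b$. In the same way, the metric on $b$ does not depend on $a$ within a component.
\end{proof}

\begin{cor}
If $W$ is finite of rank at least four, then $\Cm W$ has no metric of negative sectional curvature.
\end{cor}

\begin{proof}
Take $W_\alpha$ of rank two. The corresponding hyperplane is the product of a circle with a closed nonpositively curved manifold of positive dimension. Being totally geodesic, it gives a subgroup $\mathbb Z^2$ of the fundamental group. Preissmann's theorem \cite{pre} excludes this in negative curvature.
\end{proof}

\subsection{}
Corollary~\ref{c:end} does not require $Q$ to be a simplex, and this lets us go beyond simplicial groups.

\begin{thm}\label{t:hyp}
Let $W$ be a discrete cocompact group generated by reflections of $\mathbb E^d$ or $\mathbb H^d$, with $d\ge2$. The minimal blow-up of its arrangement of mirrors has a complete $W$-invariant Riemannian metric with nonpositive curvature operator, whose hyperplanes are totally geodesic and cross at right angles.
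\end{thm}

\begin{proof}
The chamber $Q$ is a simple polytope. Let $X_v=\alpha_v$ be the defining functions given by its unit inward normals. Put $A_{uv}=\cos(\pi/m_{uv})$ if $F_u$ and $F_v$ are distinct and meet at angle $\pi/m_{uv}$, and $A_{uv}=0$ otherwise. For $\kappa=1$ no tube is cut, since the Gram matrix of a face is positive definite.

The blow-up is glued from copies of $Q_\#$ by the maps $\sigma_T$, exactly as before. By Corollary~\ref{c:end} and the proof of Theorem~\ref{t:tile}, it is enough to find a $1$-metric on $Q$. In the Euclidean case the flat metric is one.

In the hyperbolic case we smooth the boundary of the convex hull of an orbit in Minkowski space, the polyhedral hypersurface used in \cite{cdm}. View $\mathbb H^d$ as the set of rays in the future cone of $\R^{d,1}$, with $X_v=\ip{\alpha_v}{\cdot}$. Fix a vector $o$ over the interior of $Q$. Represent each vertex of the tessellation by the future vector $q$ with $\max_w\ip q{wo}=-1$. Since $Q$ is the Dirichlet domain of $o$, this maximum is attained exactly when $q$ is a vertex of $wQ$.

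We claim that if $z$ lies over $F_v$, then every $q$ maximizing $\ip qz$ lies over $F_v$. For a face $F_s$, let $o_s$ be the average of the orbit $W_so$. It is the orthogonal projection of $o$ to the span of that face, and it lies over the relative interior because $Q$ has no obtuse angles. We have $\ip q{o_s}\le-1$, with equality exactly for the vertices $q$ of $F_s$. The $o_s$ define a barycentric subdivision of $Q$, so $z$ is a positive combination of the $o_s$ along a chain of faces of $F_v$. The maximizing $q$ are then the vertices of the smallest face in the chain. This proves the claim.

For large $\Lambda$, let $\Sigma$ be the level set $\Mx_q(\Lambda\ip qz)=-\Lambda$ in the future cone. Locally only finitely many $q$ contribute. The gradient is a positive combination of future timelike vectors, so $\Sigma$ is smooth and spacelike, and crosses each ray once, transversally. It is a level set of a convex function, so the Gauss equation shows that its curvature operator is nonpositive.

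By the claim and compactness, only vertices $q$ with $\ip q{\alpha_v}=0$ contribute near the part of $\Sigma$ over $F_v$. There the constant vector $\alpha_v$ is tangent to $\Sigma$. It is therefore the gradient of $y_v=\ip{\alpha_v}{\cdot}$, and it is parallel. Thus the part of $\Sigma$ over $Q$ carries a $1$-metric.
\end{proof}

\begin{rem}
The metric on the second factor $O_T=\PG^*_T$ of a facet depends on $\Gamma$ and $T$, and not only on the graph $\Gamma^*_T$. For this reason the argument does not cover simplicial arrangements that are not reflection arrangements, whose minimal blow-ups are also treated in \cite{djs}. We leave that case open.
\end{rem}

\end{document}
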